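# A Schwarz lemma for Alexandrov-embedded constant mean curvature surfaces, and sharp quantitative properness of the classifying map

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kusner proved that the map sending an Alexandrov-embedded constant mean curvature surface of genus $g$ with $k$ ends to its conformal type and necksizes is proper. We strengthen this in two ways. First, we bound the geometry in terms of the conformal type, with constants independent of the topology, which may be infinite. Second, for fixed $(g,k)$ we prove
$$\sup|A|\le C\big(1/n_{\min}+e^{C/\ell}/n_{\max}\big),$$
where $n_{\min}$ and $n_{\max}$ are the extreme necksizes and $\ell$ is the hyperbolic systole. The rates in $n_{\min}$ and in $\ell$ are both optimal. We also show that the fibres of Kusner's map have unbounded cardinality for $(g,k)=(0,4)$, which answers one of his questions.

## 1. Introduction

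### Known results

Let $\mathcal M_{g,k}$, $k\ge3$, be the space of properly Alexandrov-embedded surfaces in $\mathbb R^3$ with mean curvature $1$, genus $g$ and $k$ labelled ends, modulo rigid motions. It carries the topology of smooth convergence on compact subsets of $\mathbb R^3$. By Korevaar, Kusner and Solomon [KKS], the $j$th end is asymptotic to an unduloid, whose neck has length $n_j\in(0,\pi]$. So the surface is conformally a punctured Riemann surface $[\Sigma]\in\mathcal R_{g,k}$.

**Theorem (Kusner [Ku]).** *The map $\Phi:\mathcal M_{g,k}\to\mathcal R_{g,k}\times\mathbb R_+^k$ which records $[\Sigma]$ and the numbers $s_j=\frac12(1-\cos n_j)$ is proper.*

The proof uses the estimates of Korevaar and Kusner [KK] for fixed topology. It gives no rate, and no estimate when a necksize tends to zero or the conformal type degenerates.

The closest other results are the following.

- Mazzeo, Pacard and Pollack [MPP] proved that $\Sigma\mapsto[\Sigma]$ is real analytic, and onto when $g=0$.
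- Große-Brauckmann, Kusner and Sullivan [GKS] classified the coplanar surfaces of genus zero; see also [GKKRS].
- Meeks and Tinaglia [MT] bounded the curvature of *embedded* disks in terms of the induced distance to the boundary. For embedded annuli their bound also depends, at an unspecified rate, on the flux.

I know of no earlier quantitative or topology-independent form of Kusner's theorem.

### New results

Let $W$ be a connected, metrically complete Riemannian $3$-manifold with boundary, with a local isometry $F:W\to\mathbb R^3$. Call $\Sigma=\partial W$ an *Alexandrov surface* if it is connected, is not a round sphere, and has constant mean curvature $H>0$ for the inward normal $\nu$. Its topology is arbitrary. The elements of $\mathcal M_{g,k}$ are examples.

Write $f=F|_\Sigma$, and let $H\pm\varphi$, with $\varphi\ge0$, be the principal curvatures. Let $1/\mu(x)$ be the radius of the largest ball in $W$ tangent to $\Sigma$ at $x$. Then $\mu\ge H+\varphi\ge|A|/\sqrt2$.

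If $\Sigma$ has a complete conformal hyperbolic metric $h$, put
$$\iota=\min(1,\operatorname{inj}_h),\qquad \hat h=\iota^{-2}h,\qquad ds^2=\lambda^2\hat h,$$
where $ds^2$ is the induced metric. The metric $\hat h$ and its distance $\hat d$ depend only on the conformal type. In $\hat h$, cusps and thin collars are comparable to cylinders of unit radius.

**Theorem A (any topology).** *There are an absolute constant $C_0$ and an absolute function $c(\varepsilon,R)>0$ such that every Alexandrov surface with $H=1$ has the following properties.*

*(a) If the unit disc is holomorphically embedded in $\Sigma$, with $ds^2=e^{2u}|dz|^2$, then $\mu e^{2u}\le C_0$ at the origin. If $\Sigma$ is hyperbolic, then $\mu\lambda^2\le C_0$ everywhere.*

*(b) If $\Sigma$ is hyperbolic and $\lambda(p)\ge\varepsilon$, then $\lambda\ge c(\varepsilon,R)$ on the $\hat h$-ball of radius $R$ about $p$. Hence $\mu\le C_0\,c(\varepsilon,R)^{-2}$ there.*

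*(c) If $\Sigma$ is hyperbolic and an end is asymptotic to an unduloid of necksize $n$, then every horocycle of length at most $1$ around that end contains a point where $\lambda\ge n/C_0$.*

Thus a single necksize controls the metric, the curvature and the inscribed radius at bounded conformal distance, whatever the genus and the other ends.

**Theorem B (quantitative properness).** *There is $C=C(g,k)$ such that every $\Sigma\in\mathcal M_{g,k}$ satisfies*
$$|A|\,\lambda\le C,\qquad |\log\lambda(p)-\log\lambda(p')|\le C\big(1+\hat d(p,p')\big).\tag{1}$$
*If $\ell$ is the length of the shortest closed geodesic of $h$, then*
$$\frac{2\pi}{n_{\min}}\ \le\ \sup_\Sigma|A|\ \le\ C\left(\frac1{n_{\min}}+\frac{e^{C/\ell}}{n_{\max}}\right).\tag{2}$$

In particular $\sup|A|$ is comparable to $1/n_{\min}$ over each compact subset of $\mathcal R_{g,k}$.

**Corollary.** *(i) Let $\Sigma_i\in\mathcal M_{g,k}$ have arbitrary necksizes, and let $(\Sigma_i,h_i,p_i)$ converge to a pointed hyperbolic surface $X$, possibly of smaller topology. Then a subsequence of $(f_i-f_i(p_i))/\lambda_i(p_i)$ converges smoothly on compact sets to an unbranched conformal immersion of $X$ with constant mean curvature $\lim\lambda_i(p_i)\ge0$.*

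*(ii) The map $\Phi$ is proper.*

**Theorem C (sharpness).** *Fix $n\in(0,\pi/2)$ and consider the surfaces in $\mathcal M_{0,4}$ whose necksizes all equal $n$.*

*(a) They include a family with $\ell\to0$ and $\sup|A|\ge c\,e^{c/\ell}$ for some $c>0$.*

*(b) For every $m$, at least $m$ of them have the same conformal type.*

Kusner [Ku, §4] asked whether $2^{2g-2+k}$ bounds the cardinality of the fibres of $\Phi$. By (b), there is no bound depending only on the topology. I do not decide whether each fibre is finite. The constants in Theorems A and B come from compactness arguments and are not computed.

### Sources of the methods

We use the two-point method of Andrews [An] and Brendle [Br]. Lemma 2.2 is the Euclidean form of a computation of Andrews and Li [AL] for tori in $S^3$, and Lemma 2.4 adapts their symmetry argument. The new observation is that their inequality is a curvature bound for the conformal metric $(\mu-1)ds^2$, to which Ahlfors' form of the Schwarz lemma [Ah] applies. Lemma 4.1 combines Frankel's second variation argument [Fr] with a variant of Kusner's "cone trick" [Ku]. Neither Kusner's theorem nor [KK] is used in the proofs.

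## 2. Inscribed balls

### Conventions

A *chart* is a holomorphic embedding $\psi:D_R=\{|z|<R\}\to\Sigma$. We write $f$ for $f\circ\psi$, and orient $\Sigma$ so that $\partial_1f\times\partial_2f=e^{2u}\nu$. The Hopf differential $Q=2\langle f_{zz},\nu\rangle$ is holomorphic, with isolated zeros, and
$$\Delta f=2H\,\partial_1f\times\partial_2f,\qquad \Delta u=(\varphi^2-H^2)e^{2u},\qquad |Q|=\varphi e^{2u}.\tag{3}$$
We pass to subsequences without comment, and use three standard facts.

**Compactness.** Solutions of the first equation in (3) with $H$ and $|df|$ locally bounded subconverge smoothly after translation. A nonconstant limit has isolated branch points.

**Stability.** A local diffeomorphism between surfaces which is a locally uniform limit of injective continuous maps is injective.

**Point-picking.** Let $\sigma_i|dz|$ be continuous length elements on $\overline D_{R_i}$ with $R_i\sigma_i(0)\to\infty$. Recentre at a maximum point of $(R_i-|z|)\sigma_i(z)$ and rescale $z$. This gives discs with radii tending to infinity, on which $\sigma_i\le2$ and $\sigma_i(0)=1$.

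The number $r(x)=1/\mu(x)$ is the distance from $x$ to its cut point along the inward normal. We use the standard properties of the cut locus of a boundary [Sa, §3]. The function $r$ is positive and continuous. If $r(x)$ is less than the focal distance $1/(H+\varphi(x))$, then the cut point has a second nearest point $y\ne x$ in $\Sigma$.

Let $B(x)\subset W$ be the open ball of radius $r(x)$ about the cut point. The map $F$ takes its closure isometrically onto the closure of a Euclidean ball $\mathbf B(x)$.

**Lemma 2.1.** *Let $U\subset\Sigma$ be connected, and suppose $a\in\mathbf B(x)$ for all $x\in U$. Then a single point $\tilde a\in F^{-1}(a)$ lies in every $B(x)$. Each $x\in U$ is the first point of $\Sigma$ on the ray from $\tilde a$ in the direction $f(x)-a$. Consequently $(f-a)/|f-a|$ is injective on $U$, and $f(y)\notin\mathbf B(x)$ for $x,y\in U$.*

*Proof.* The preimage of $a$ in $B(x)$ depends continuously on $x$ and lies in a discrete set, so it is constant. The segment from $\tilde a$ to $x$ lies in $B(x)$ except for its endpoint. If $f(y)\in\mathbf B(x)$, the segment from $\tilde a$ to $y$ would lie entirely in $B(x)$, which is disjoint from $\Sigma$. ∎

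**Lemma 2.2.** *Let $H=1$ and $\mu(x)>1+\varphi(x)$. Let $w$ be smooth near $x$, with $w\ge\mu-1$ and equality at $x$. Then at $x$,*
$$\Delta_\Sigma\log w\ge 2(1-\varphi^2)+2(w-\varphi^2/w).$$

*Proof.* Put $m=1+w$, and let $y\ne x$ be a second contact point of $B(x)$. For $x'$ near $x$, the tangent ball of radius $1/m(x')$ lies in $W$. Its centre is joined by a segment in $W$ to each $y'$ near $y$. Hence
$$Z(x',y')=\tfrac12m(x')|v|^2-\langle v,\nu(x')\rangle\ge0,\qquad v=f(y')-f(x'),$$
with equality at $(x,y)$. At that point $d=|v|>0$, $\langle v,\nu_x\rangle=md^2/2$ and $\nu_y=\nu_x-mv$.

Let $e_j$ be orthonormal principal directions at $x$, with curvatures $\kappa_j$, and put $v_j=\langle v,e_j\rangle$. Differentiating in $x'$ gives
$$m_j=2(m-\kappa_j)v_j/d^2.$$

Reflection in $v^\perp$ takes the $e_j$ to an orthonormal basis $\bar e_j=e_j-2v_jv/d^2$ of $T_y\Sigma$. Move $(x',y')$ along geodesics with velocity $(e_j,\bar e_j)$. Then
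$$v'=-2v_jv/d^2,\qquad \nu'=-\kappa_je_j,\qquad \sum_jv''=2(\nu_y-\nu_x)=-2mv,\qquad \sum_j\nu''=-|A|^2\nu.$$
Therefore
$$0\le\sum_jZ''=\frac{d^2}2\big(\Delta_\Sigma m+|A|^2m-2m^2\big)-4\sum_jm_jv_j+\frac4{d^2}\sum_j(m-\kappa_j)v_j^2 .$$
Eliminating $v_j$ gives
$$\Delta_\Sigma m\ge2m^2-|A|^2m+2\sum_j\frac{m_j^2}{m-\kappa_j}.$$
Now use $0<m-\kappa_j\le2w$ and $2m^2-|A|^2m=2w(1-\varphi^2)+2(w^2-\varphi^2)$. ∎

**Lemma 2.3.** *Let $H=1$, and let $D_R\to\Sigma$ be a holomorphic immersion with $|Q|\le q$, a constant. Then $P=(\mu-1)e^{2u}$ satisfies*
$$|Q|\le P\le q+\frac{4R^2}{(R^2-|z|^2)^2}.$$

*Proof.* The first inequality says $\mu\ge1+\varphi$. For the second, shrink $R$ slightly so that $P$ is bounded.

Put $\omega=4R^2/(R^2-|z|^2)^2$ and $S=q+\omega$. Since $\Delta\log\omega=2\omega$ and $|\nabla\log\omega|^2\le4\omega$,
$$\Delta\log S=\frac{2\omega^2}S+\frac{q|\nabla\omega|^2}{\omega S^2}\le\frac{2\omega^2+4q\omega}{S}=2\Big(S-\frac{q^2}S\Big).$$
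Suppose that $\theta=\max P/S>1$. At a maximum point $P>S>|Q|$, so Lemma 2.2 applies to $w=\theta Se^{-2u}$. Together with (3), it gives
$$\Delta\log S\ge2(P-|Q|^2/P)>2(S-q^2/S),$$
a contradiction. ∎

**Lemma 2.4.** *Let $\psi_i:D_{R_i}\to\Sigma_i$ be holomorphic immersions into Alexandrov surfaces, with $R_i\to\infty$. Suppose that $f_i$ converges smoothly to an immersion $f$ of $\mathbb C$ with constant $Q\neq0$, and that $\mu_i\to\kappa:=H+\varphi$ locally uniformly. Then $f$ parametrizes a surface of revolution whose parallels have principal curvature $\kappa$. Moreover $\psi_i$ is not injective for large $i$.*

*Proof.* Rotate $z$ so that $Q>0$. Horizontal lines are then curvature lines for $\kappa$.

The balls $\mathbf B_i(z)$ converge to the ball $\mathbf B(z)$ with centre $a(z)=f+\nu/\kappa$ and radius $1/\kappa$. By Lemma 2.1, $f(z')\notin\mathbf B(z)$ for $z'$ near $z$. So, along the horizontal line through $z$ parametrized by induced arclength, the function $|f-a(z)|^2-\kappa(z)^{-2}$ is nonnegative near $z$. At $z$ it vanishes together with its first two derivatives, and its third derivative is $-2\kappa'/\kappa$. Hence $\partial_1\kappa=0$, and so $\partial_1u=0$ and $\partial_1a=0$.

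Horizontal translations thus preserve both fundamental forms. They extend to a one-parameter group of rigid motions fixing $a(0)$, that is, to rotations. In particular $f$ has a real period $T>0$.

On a thin neighbourhood $U$ of $[0,T]$, the map $(f-a(0))/|f-a(0)|$ is a local diffeomorphism which is not injective. For large $i$ we have $a(0)\in\mathbf B_i(z)$ for all $z\in U$. By Lemma 2.1 and stability, $\psi_i$ is not injective. ∎

## 3. Proof of Theorem A(a)

In this section $H=1$. We first show that a chart cannot blow up to a sphere.

**Lemma 3.1.** *There is no sequence of charts $D_{R_i}\to\Sigma_i$ with $R_i\to\infty$, $e^{u_i}\le2$, $e^{u_i(0)}\ge\frac12$ and $\sup|Q_i|\to0$.*

*Proof.* **The limit.** Suppose there is such a sequence. Then $f_i$ converges to a nonconstant map $f$, which is totally umbilic off its branch points. After translation, $f$ is a meromorphic map $\mathbb C\to S^2$.

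By Lemma 2.3, $\mu_i\to1$ off the branch points, so $\mathbf B_i(z)$ tends to the unit ball there. By Lemma 2.1 and stability, $f$ is injective off its branch points. Hence $f$ is a conformal diffeomorphism onto $S^2\setminus\{p\}$ for some $p$.

**Linearization.** Choose nonumbilic points $z_i\to0$. The ball $B_i(z_i)$ has radius $1-\varepsilon_i$, where $0<\varepsilon_i\to0$. For $\xi\in S^2$, let $1+\varepsilon_iV_i(\xi)\in(0,\infty]$ be the distance from its centre to the first point of $\Sigma_i$ in the direction $\xi$. The function $V_i$ is lower semicontinuous and $V_i\ge-1$. Also $V_i(\xi_i)=-1$, where $\xi_i\to\xi_0\ne p$ is the direction of $\psi_i(z_i)$.

By Lemma 2.1, over any compact subset of $S^2\setminus\{p\}$ the radial graph of $1+\varepsilon_iV_i$ is part of the chart, and $\varepsilon_iV_i\to0$ smoothly there. Subtract the mean curvature equations of this graph and of $S^2$. This shows that $V_i$ solves a homogeneous linear elliptic equation whose coefficients converge to those of $\Delta_{S^2}+2$. By Harnack's inequality for $V_i+1$, we get $V_i\to V$ smoothly on $S^2\setminus\{p\}$, with
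$$(\Delta_{S^2}+2)V=0,\qquad V\ge-1=V(\xi_0).$$

Near $p$, the function $V+2\langle\xi,p\rangle$ is a positive solution. By Bôcher's theorem, $(\Delta_{S^2}+2)V$ is a multiple of $\delta_p$. Pairing with $\langle\xi,p\rangle$ shows that the multiple is zero. So $V$ is a first spherical harmonic, and therefore $V=-\langle\xi,\xi_0\rangle$. In particular $V(p)>-1$.

**A second contact point.** The Hessian of $V$ is pure trace, so $\varphi_i(z_i)=o(\varepsilon_i)$. On the other hand $\mu_i(z_i)-1\ge\varepsilon_i$. Hence $B_i(z_i)$ has a second contact point, in a direction $\xi_i'\ne\xi_i$ with $V_i(\xi_i')=-1$. The minimum of $V$ is unique and nondegenerate, so $\xi_i'\to p$.

Let $\varrho=\operatorname{dist}(\cdot,p)$. Choose a cap $\{\varrho\le s\}$ on which $V-s^2>-1$ and $\Delta_{S^2}\varrho^2\ge3$. For large $i$, the function $V_i-\varrho^2$ exceeds $-1$ on the boundary of the cap and is at most $-1$ at $\xi_i'$. So it has an interior minimum, with value $b_i\in[-1-s^2,-1]$.

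At the minimum point, $T_i=\varrho^2+b_i$ touches $V_i$ from below, and $(\Delta_{S^2}+2)T_i\ge3-2=1$. The radial graph of $1+\varepsilon_iT_i$ lifts to $W_i$ and touches $\Sigma_i$ from inside. Its mean curvature at the contact point is therefore at least $1$. But that mean curvature equals
$$1-\tfrac12\varepsilon_i(\Delta_{S^2}+2)T_i+O(\varepsilon_i^2)<1.\qquad∎$$

We now prove Theorem A(a).

**Step 1. There is an absolute $R_0$ such that no chart on $D_{R_0}$ has $Q\equiv1$.**

Suppose there are such charts with $R_i\to\infty$. By Lemma 2.3, $(\mu_i-1)/\varphi_i\to1$ uniformly on $D_{R_i/2}$. Apply point-picking there to
$$\sigma=(1+\varphi)e^u=e^u+|Q|e^{-u}\ge2.$$
In the new charts $Q_i$ is a positive constant, $|\Delta u_i|\le4$, and $\log(Q_i/2)\le u_i\le\log2$. Since $\sigma_i(0)=1$, the value $u_i(0)$ is within $\log4$ of one of these two bounds. By Harnack's inequality, $u_i-u_i(0)$ is locally bounded.

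If $\varphi_i(0)\to0$, then $e^{u_i(0)}\to1$ and $Q_i\to0$. This contradicts Lemma 3.1.

Otherwise dilate $\Sigma_i$ by $e^{-u_i(0)}$. The mean curvature becomes $e^{u_i(0)}\le1$. The Hopf differential becomes $\varphi_i(0)/(1+\varphi_i(0))$, which is bounded away from zero. The ratio $(\mu-H)/\varphi$ is unchanged by dilation. So Lemma 2.4 applies, and contradicts the injectivity of the charts.

**Step 2. Every chart on $D_1$ has $|Q(0)|\le C$.**

Otherwise, point-picking with $\sigma=|Q|^{1/2}$ gives charts on discs exhausting $\mathbb C$, with $|Q_i|\le4$ and $|Q_i(0)|=1$. By Liouville's theorem, $Q_i$ converges to a constant of modulus one. So $\int_0^z\sqrt{Q_i}\,dz$ converges to a rotation. For large $i$, its inverse gives a chart on $D_{R_0}$ with $Q\equiv1$, contradicting Step 1.

**Step 3. Every chart on $D_1$ has $e^{u(0)}\le C$.**

Otherwise, point-picking with $\sigma=e^u$ gives charts on $D_{R_i}$, $R_i\to\infty$, with $e^{u_i}\le2$ and $e^{u_i(0)}=1$. By Step 2, $|Q_i|\le4C/R_i^2$ on $D_{R_i/2}$. This contradicts Lemma 3.1.

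**Step 4. Conclusion.**

By Step 2 and Lemma 2.3 on $D_{1/2}$, we have $P(0)\le C$. Hence $\mu e^{2u}=P+e^{2u}\le C$ at the origin.

If $\Sigma$ is hyperbolic, let the *standard chart* at $p$ parametrize the hyperbolic disc of radius $\iota(p)/2$ about $p$ by $D_2$, with $0\mapsto p$. Since $\iota$ is $1$-Lipschitz, $\hat h$ is comparable to $|dz|^2$ in this chart, with absolute constants. Thus $\mu\lambda^2\le C_0$. ∎

## 4. Limits are unbranched

**Lemma 4.1.** *Let $\psi_i:D_{R_i}\to\Sigma_i$ be charts in Alexandrov surfaces, with $R_i\to\infty$. Suppose $f_i$ converges smoothly to a minimal immersion $f:\mathbb C\to\mathbb R^3$ which is the real part of a vector polynomial of degree $d$. Then $d=1$.*

*Proof.* Suppose $d\ge2$. After a rotation and a dilation,
$$f^1+if^2=z^d+O(|z|^{d-1}),\qquad f^3=O(|z|^{d-1}),\qquad\nu=(0,0,1)+O(|z|^{-1}).$$
The surface is not flat, because a complex polynomial of degree at least two has a critical point. Its Hopf differential is then a nonzero polynomial, so it has finitely many flat points.

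**Claim.** *For every $L$ there is $\rho$ such that, for large $i$, the set $S_i=\Sigma_i\setminus\psi_i(D_\rho)$ is at distance greater than $L$ from $\psi_i(0)$ in $W_i$.*

*A cutoff function.* Choose a smooth $\beta\ge0$ on $\mathbb R^3$ which equals $\log\log|x|$ for large $|x|$ and has negative definite Hessian at the images of the flat points. On the limit surface, for large $|z|$,
$$\Delta\beta=\frac{2\langle f,\nu\rangle^2}{|f|^4\log|f|}-\frac{|f|^2-\langle f,\nu\rangle^2}{|f|^4\log^2|f|}<0,$$
because $\langle f,\nu\rangle=O(|f|/|z|)$. Also $\Delta\beta<0$ at the flat points. So the set $\{\Delta\beta\ge0\}$ has a compact neighbourhood $E\subset\mathbb C$ on which $|A|>0$.

Put $\zeta=\max(1-\varepsilon\beta,0)$ and $\eta=\zeta^2$, where $\varepsilon>0$ is small in terms of $L$, $f$ and $\beta$. The constants $C$ below do not depend on $\varepsilon$ or $i$. Choose $\rho$ so that $f(\{|z|\ge\rho\})$ is at distance greater than $2L+1$ from the compact support of $\eta$.

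*A minimizing segment.* Let $\delta=\operatorname{dist}_{W_i}(\cdot,S_i)$, and suppose $\delta(\psi_i(0))\le L$ for some large $i$. On the part of $\psi_i(D_\rho)$ where $\eta>0$, the ratio $\delta/\eta$ attains its minimum $\Lambda\in(0,2L]$ at a point $x$. Thus
$$\delta\ge\Lambda\eta\ \text{ on }\psi_i(D_\rho),\qquad t:=\delta(x)=\Lambda\eta(x)\le2L.\tag{4}$$
For small $\varepsilon$, the function $\Lambda\eta$ is $\frac12$-Lipschitz on $\mathbb R^3$.

Let $\gamma$ be a shortest path in $W_i$ from $x$ to $S_i$, ending at $y$. Along $\gamma$, the function $\delta$ decreases at unit rate. By (4) and the Lipschitz bound, $\gamma$ does not meet $\psi_i(D_\rho)$ again, and it is not tangent to $\Sigma_i$ at $x$. So $\gamma$ is a straight segment which meets $\Sigma_i$ only at its ends. Its direction $e$ satisfies $c:=\langle\nu_x,e\rangle>0$.

By the choice of $\rho$, the point $y$ is in the relative interior of $S_i$, so $\nu_y=-e$. Nearby pairs $(x',y')$ are also joined by segments in $W_i$. Hence
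$$|f_i(y')-f_i(x')|-\Lambda\eta(x')$$
has a local minimum at $(x,y)$.

*Its variations.* Derivatives of $\eta$ and $\beta$ are now taken on $\Sigma_i$. The first variation gives
$$1-c\le1-c^2=\Lambda^2|\nabla\eta|^2.$$

Let $e_j$ be orthonormal principal directions at $x$, with curvatures $\kappa_j$, and let $e_j^\perp$ be their projections to $e^\perp$. Let $Y_j$ be the images of the $e_j$ under the shortest rotation taking $\nu_x$ to $e$. They form an orthonormal basis of $T_y\Sigma_i$, and $\sum|Y_j-e_j^\perp|^2=(1-c)^2$. For any numbers $b_j$, summing the second variations in the directions $(b_je_j,Y_j)$ gives
$$\Lambda\sum_jb_j^2\,\nabla^2\eta(e_j,e_j)\le\frac1t\sum_j|Y_j-b_je_j^\perp|^2-2H_i-c\sum_jb_j^2\kappa_j.\tag{5}$$

First take $b_j=1$. Then $\Lambda\Delta\eta\le(1-c)^2/t\le\Lambda^3|\nabla\eta|^4/\eta$, that is,
$$2\varepsilon^2|\nabla\beta|^2-2\varepsilon\zeta\Delta\beta\le16\Lambda^2\varepsilon^4\zeta^2|\nabla\beta|^4.$$
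For small $\varepsilon$ this forces $\Delta\beta(x)\ge0$. So $x\in\psi_i(E)$ when $i$ is large. There we have
$$\eta\ge\tfrac12,\qquad |\nabla\eta|+|\nabla^2\eta|\le C\varepsilon,\qquad 1/C\le|A|\le C.$$
Consequently $\Lambda\le2t$ and $1-c\le C\varepsilon t$.

Now take $b_j=1+t\kappa_j$. Since $H_i>0$, both $\sum\kappa_j$ and $\sum\kappa_j^3$ are positive, so $\sum b_j^2\kappa_j\ge2t|A|^2$. Then (5) gives
$$-C\varepsilon t\le\frac{(1-c+t|A|)^2}t-2ct|A|^2\le-t|A|^2+C\varepsilon t.$$
This is impossible for small $\varepsilon$. The Claim is proved.

**The end cannot wind $d$ times.** For large $T$, the set $\Gamma=\{|f^1+if^2|=T\}$ is a Jordan curve which covers the horizontal circle of radius $T$ exactly $d$ times. We have $\nu^3>0$ on $\Gamma$, and $|f^3|<T/2$ wherever $|f^1+if^2|\le T$.

Apply the Claim with $L$ larger than $4T$ plus the greatest intrinsic distance from $0$ to a point of $\Gamma$, and enlarge $\rho$ so that $\Gamma\subset D_\rho$. For large $i$, the map $f_i|_{D_\rho}$ has the properties just listed, with a curve $\Gamma_i$. By the Claim, the paths constructed below can meet $\Sigma_i$ only in $\psi_i(D_\rho)$.

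From each point of $\psi_i(\Gamma_i)$, move vertically upward into $W_i$. A first return to $\Sigma_i$ would lie on $\psi_i(\Gamma_i)$ and have $\nu^3\le0$, which is impossible. So the vertical segments reach height $T$, and they are pairwise disjoint. Their top points form a simple closed curve in $W_i$, which $F$ maps $d$ times around a horizontal circle.

The closed horizontal disc bounded by this circle misses $f_i(D_\rho)$. So it lifts to $W_i$, along segments issuing from one of the top points. The lift of the circle therefore closes after one turn. This contradicts $d\ge2$. ∎

The next result is an analogue of Hurwitz's theorem on univalent functions.

**Proposition 4.2.** *Consider charts $D_R\to\Sigma_i$ in Alexandrov surfaces with bounded $H_i$. If $f_i\to f$ smoothly on compact sets, then $f$ is constant or an immersion.*

*Proof.* Suppose not. After restricting and reparametrizing, we may assume that the convergence is smooth on $\overline D_1$ and that $0$ is the only branch point there.

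We have $\Delta u_i\ge-C$ and $\int_{D_1}\Delta u_i=\int_{\partial D_1}\partial_nu_i\le C$. Hence $\|\Delta u_i\|_{L^1(D_1)}\le C$. Green's formula gives, on $D_{1/2}$,
$$|\nabla u_i(z)|\le C+C\int_{D_1}\frac{|\Delta u_i(z')|}{|z-z'|}\,dA(z').\tag{6}$$

Let $m_i=\max_{\overline D_1}\varphi_ie^{u_i}$, attained at $z_i$. If $m_i$ were bounded, then $\Delta u_i$ and hence $u_i$ would be bounded, and $0$ would not be a branch point. So $m_i\to\infty$ and $z_i\to0$.

Substitute $z=z_i+w/m_i$, and dilate $\Sigma_i$ so that the new conformal factor $\tilde u_i$ vanishes at $w=0$. The new mean curvatures tend to zero, and the new value of $\varphi_i(0)$ is $1$. The functions $\Delta\tilde u_i$ are bounded in both $L^1$ and $L^\infty$. So (6) gives
$$|\nabla\tilde u_i|\le C,\qquad\int_{D_s}|\nabla\tilde u_i|\le Cs+o(1)\quad\text{for each fixed }s.$$
In the limit we get a nonflat minimal immersion $\tilde f:\mathbb C\to\mathbb R^3$ of finite total curvature, with $\int_{D_s}|\nabla\tilde u|\le Cs$.

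Its Gauss map is meromorphic of finite area, hence rational. So $\tilde f_w=e^b\mathbf p$, where $b$ is entire and $\mathbf p$ is a vector polynomial without zeros. Since $\tilde u=\operatorname{Re}b+\log|\mathbf p|+\text{const}$, we get $\int_{D_s}|b'|\le Cs$. The mean value inequality gives $b'=0$. Thus $\tilde f$ is the real part of a polynomial, of degree at least two because it is not flat. This contradicts Lemma 4.1. ∎

**Lemma 4.3.** *Let $H=1$ and take a chart on $D_2$. If $\|u-m\|_{L^1(D_1)}\le N$ for some constant $m$, then*
$$|\nabla u|+|A|e^u\le C(N)\quad\text{on }D_{1/2}.$$
*If $e^{u(0)}\ge\varepsilon$, the hypothesis holds with $m=0$ and $N=N(\varepsilon)$.*

*Proof.* By Theorem A(a) and (3), $u\le C$ and $\Delta u\ge-C$ on $D_1$. The sub-mean-value inequality gives the last assertion. It also bounds $u-m$ above, locally in $D_1$, in terms of $N$. Moreover $m\le C(N)$, because $u\le C$.

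So after dilation by $e^{-m}$, any sequence of such charts subconverges smoothly in $D_1$. The limit is not constant, since otherwise $u-m\to-\infty$ locally uniformly. By Proposition 4.2 it is an immersion. The quantity $|\nabla u|+|A|e^u$ is dilation invariant, so the bound follows. ∎

**Proof of Theorem A(b).** Apply Lemma 4.3 in the standard chart at $p$. It gives $\lambda\ge c(\varepsilon)$ on an $\hat h$-ball of absolute radius about $p$. Iterate. ∎

**Proof of Theorem A(c).** When $H=1$, the vector-valued form $(f+\nu)\times df$ is closed. Its period around the end is the *flux* $\mathbf F$ of [KKS]. Evaluating it on the necks of the asymptotic unduloid shows that $\mathbf F$ is parallel to the axis and
$$|\mathbf F|=n(1-n/2\pi)\ge n/2.$$
A loop of induced length $L$ has flux at most $L(1+L)$. The horocycles in question have bounded $\hat h$-length, so $L\le C$ for them by (a). Hence $L\ge cn$, and $\max\lambda\ge cn$ on each of them. ∎

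## 5. Proof of Theorem B and the Corollary

Let $\Sigma\in\mathcal M_{g,k}$ and $|\chi|=2g-2+k$. Constants are absolute until stated otherwise.

By the collar lemma [Bu, Ch. 4], $\Sigma$ is the union of a compact thick part and at most $3|\chi|$ disjoint cylinders, with conformal coordinates $(t,\theta)\in I\times\mathbb R/2\pi\mathbb Z$. The cusps are half-infinite cylinders. The collar of a short geodesic of length $\ell'$ has $|I|$ comparable to $1/\ell'$.

Choose a smooth conformal metric $h_0$ which is comparable to $\hat h$, equals $dt^2+d\theta^2$ on the cylinders, and has bounded curvature $K_0$. The thick part has $h_0$-area at most $C|\chi|$. Write $ds^2=e^{2v}h_0$. Then $|v-\log\lambda|\le C$ and
$$\Delta_0v\ge K_0-e^{2v}.\tag{7}$$

Call a circle $\{t\}\times S^1$ *wide* if $e^v\ge\frac14$ somewhere on it. By Theorem A(b) and Lemma 4.3, $|\nabla v|_{h_0}\le C$ on every wide circle.

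**Cylinders without wide circles.** Suppose $e^v\le\frac14$ on $[a,b]\times S^1$, and put $\Theta(t)=\int e^{2v}d\theta=\int|f_\theta|^2d\theta$. Use Wirtinger's inequality and $|\Delta_0f|^2=4e^{4v}\le\frac14e^{2v}$ to get
$$\tfrac12\Theta''=\int\big(|f_{t\theta}|^2+|f_{\theta\theta}|^2-\langle f_{\theta\theta},\Delta_0f\rangle\big)\ge\int\big(\tfrac34|f_{\theta\theta}|^2-|\Delta_0f|^2\big)\ge\tfrac12\Theta .$$
Since $\Theta<1$, the maximum principle gives
$$\Theta(t)\le e^{a-t}+e^{t-b}.\tag{8}$$
So such a cylinder has induced area at most $2$. Each end has infinite area, so it contains wide circles arbitrarily far out.

**Proof of (1).** Fix $p\in\Sigma$. Enlarge the thick part by subcylinders of bounded length, so that it contains the standard chart at $p$. At most $C|\chi|$ cylinders remain. From each finite one, delete the part between its first and last wide circles, if it has any. From each infinite one, delete everything beyond its first wide circle.

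What is left is a compact surface $Y$ bounded by at most $C|\chi|$ wide circles. By Theorem A(a) and (8), its induced area is at most $C|\chi|$. Thus, with integrals and gradients taken in $h_0$,
$$N:=\int_Y\big(|K_0|+e^{2v}\big)+\int_{\partial Y}|\nabla v|\le C|\chi|.$$

Let $m$ be a median of $v$ on the disc $D_1$ of the standard chart at $p$. For $T>0$ let $v_T=\max(-T,\min(v-m,T))$. Multiply (7) by $v_T+T\in[0,2T]$ and integrate by parts. This gives
$$\int_Y|\nabla v_T|^2\le2TN.$$
The function $v_T$ has median zero on $D_1$, so the Sobolev–Poincaré inequality gives $\|v_T\|_{L^4(D_1)}^2\le CTN$. Hence
$$\big|\{z\in D_1:|v-m|\ge T\}\big|\le CN^2/T^2 .$$
Integrating in $T$ gives $\|v-m\|_{L^1(D_1)}\le CN$.

In the standard chart $|u-v|\le C$. So Lemma 4.3 bounds $|\nabla u|+|A|e^u$ on $D_{1/2}$ in terms of $|\chi|$ alone. Since $p$ was arbitrary, (1) follows.

**Proof of (2).** Constants now depend on $(g,k)$. By Theorem A(c) and (1), $\lambda\ge cn_j$ on the $j$th cusp. The complement of the cusps has $\hat h$-diameter at most $C(1+1/\ell)$. So by (1), $\lambda\ge c\,n_{\max}e^{-C/\ell}$ on that complement. The upper bound now follows from $|A|\le C/\lambda$.

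The lower bound holds because a neck of length $n$ on an unduloid has principal curvature $2\pi/n$. ∎

**Proof of the Corollary.** Part (i) follows from (1), Theorem A(a) and compactness.

For (ii), suppose $[\Sigma_i]\to X$ in $\mathcal R_{g,k}$, with all necksizes bounded below. The estimates above give $c\le\lambda_i\le C$ and $\mu_i\le C$ everywhere. After translation, $f_i$ converges on compact sets to an immersion of $X$. We must check that the $f_i$ are uniformly proper, and that the limit is Alexandrov-embedded.

Fix a cusp, with flux $\mathbf F_i$. We claim that $|\langle\partial_tf_i,\mathbf F_i\rangle|\ge c$ for $t\ge t_0$, with $c>0$ and $t_0$ independent of $i$. If not, recentre at points with $t\to\infty$ where this product tends to zero. We get a limit immersion of $\mathbb C$, periodic in $\theta$, with $u$ and $Q$ bounded.

Then $Q$ is constant. It is not zero, because a complete totally umbilic surface with $H=1$ is a sphere. Lemma 2.3, applied on larger and larger discs, gives $\mu_i\to1+\varphi$. By Lemma 2.4, the limit is a complete surface of revolution whose parallels have principal curvature greater than $1$. By Delaunay's classification it covers an unduloid.

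Height along the axis has nonzero derivative on the meridians of an unduloid. So the period direction $\partial_\theta$ is tangent to the parallels, and $\partial_t$ is tangent to the meridians. The limit flux is a nonzero vector along the axis. Its product with $\partial_tf$ is therefore nowhere zero, a contradiction.

The claim gives $|f_i|\ge ct-C$ on the cusps. So the convergence is smooth on compact subsets of $\mathbb R^3$.

The flat manifolds $W_i$ have boundaries of uniformly bounded geometry, with collars of width $1/C$. They therefore subconverge, as pointed manifolds, to a complete $W$ with a local isometry $F:W\to\mathbb R^3$. By uniform properness, $\partial W=X$. Since $\mu_i\ge1$, every point of $W$ is within distance $1$ of $X$, so $F$ is proper. The limit thus lies in $\mathcal M_{g,k}$. ∎

## 6. Proof of Theorem C

### The coplanar classification

We use the following result [GKS, Main Theorem and §§1–2]. Let $\Sigma\in\mathcal M_{0,4}$ have coplanar ends, labelled cyclically. It is symmetric in a plane $\{x^3=0\}$, and its upper half $\Sigma^+$ is a disc bounded by four curves. The Hopf projection of the conjugate cousin induces on $\Sigma^+$ the metric
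$$g_s(X,X)=4\big(|X|^2-dx^3(JX)^2\big),\tag{9}$$
where $J$ is rotation by $\pi/2$. Formula (9) follows by differentiating $\tilde f\mathbf k\tilde f^{-1}$, using the cousin equation $d\tilde f=\tilde f\,df\circ J$.

The metric $g_s$ is a *$4$-point metric*: it is locally isometric to $S^2$, and its completion adds four vertices $q_1,\dots,q_4$, one for each boundary curve. The map $\Sigma\mapsto g_s$ is a homeomorphism onto the space of $4$-point metrics, taken modulo isometries fixing the vertices. The necksizes are the spherical distances between the developed images of consecutive vertices.

A *slit sphere* is $S^2$ cut along a minimizing arc. Attaching an infinite chain of slit spheres to each side of a spherical quadrilateral gives a $4$-point metric.

### The examples

Let $w\in(0,n]$ and let $N\ge0$ be an integer. Take the small spherical triangle $q_1q_2q_3$ with $|q_1q_2|=|q_2q_3|=n$ and $|q_1q_3|=w$. Attach a chain of $N$ slit spheres along the side $q_1q_3$. Double the result across the free edge from $q_1$ to $q_3$, and attach infinite chains to the four sides.

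This gives a $4$-point metric, which depends continuously on $w$. Let $\Sigma(w,N)$ be the corresponding surface. Its necksizes all equal $n$.

A geodesic of length at most $\pi$ from $q_1$ to $q_3$ develops onto the minimizing arc between their images. The lifts of this arc which start at $q_1$ and enter an infinite chain end at interior points. So the only such geodesics are the $2N+1$ seams of length $w$. This has two consequences.

- The surface $\Sigma(w,N)$ determines $N$.
- An isometry of the metric which fixes all four vertices preserves each seam and each of its sides. It is therefore the identity.

Let $\tau$ be the reflection of the double. It fixes $q_1$ and $q_3$, and exchanges $q_2$ and $q_4$. Relabelling the ends of $\Sigma(w,N)$ accordingly gives the same $4$-point metric. By the classification, some Euclidean symmetry of $\Sigma(w,N)$ permutes the ends in this way.

This symmetry is conformal or anticonformal, so it preserves the circle $\partial\Sigma^+$ through the four punctures. After composing with the horizontal reflection if necessary, it preserves $x^3$, and hence $g_s$. By the second consequence above, it equals $\tau$ on $\Sigma^+$.

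The symmetry $\tau$ fixes the middle seam and reverses its conormal. So $dx^3(JX)=0$ for $X$ tangent to that seam. By (9), the seam has induced length $w/2$. Together with its mirror image it forms the fixed circle $\alpha$ of $\tau$. This is a closed geodesic of length $w$, which separates the ends into two pairs.

By Fenchel's theorem, $\sup|A|\ge2\pi/w$. The necksizes are fixed, so (2) shows that for each $N$,
$$\ell(\Sigma(w,N))\to0\quad\text{as }w\to0.\tag{10}$$

### Proof of (a)

Take $N=0$. The quadrilateral is then a rhombus, and it has a second reflection, fixing $q_2$ and $q_4$. The same argument gives a closed geodesic $\alpha'$ of length at most $2n$, which separates the ends into two different pairs.

For small $w$, the shortest hyperbolic geodesic is simple, and it is isotopic to at most one of $\alpha$ and $\alpha'$. On a four-punctured sphere, nonisotopic essential simple closed curves cannot be made disjoint. So a curve of induced length at most $2n$ crosses the whole collar of the shortest geodesic. This collar has $h_0$-length at least $c/\ell$.

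By Theorem A(b), $\lambda\ge c$ within unit $h_0$-distance of any wide circle. The wide circles of the collar therefore lie in a bounded number of subcylinders of unit length. Hence, for small $w$, some subcylinder of length at least $c/\ell$ contains no wide circle.

By (8), its middle circle has induced length at most $Ce^{-c/\ell}$. This circle is not contractible. But intrinsic balls of radius $c/\sup|A|$ lie in graphical discs. Therefore $\sup|A|\ge ce^{c/\ell}$. ∎

### Proof of (b)

The four punctures of $\Sigma(w,N)$ lie on a circle in a fixed cyclic order. So the conformal type is given by a cross-ratio in a fixed component $I$ of $\mathbb R\setminus\{0,1\}$.

For each $N$, the cross-ratio is continuous in $w$. By (10), it tends to one of the two ends of $I$ as $w\to0$. Its range therefore contains a neighbourhood of that end.

Infinitely many $N$ give the same end. Choose $m$ of them. Their ranges have a common open interval. Each cross-ratio in that interval is attained by $m$ surfaces with different values of $N$. These surfaces are distinct, and all their necksizes equal $n$. ∎

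## References

[Ah] L. Ahlfors, *An extension of Schwarz's lemma*, Trans. Amer. Math. Soc. 43 (1938).

[An] B. Andrews, *Noncollapsing in mean-convex mean curvature flow*, Geom. Topol. 16 (2012).

[AL] B. Andrews and H. Li, *Embedded constant mean curvature tori in the three-sphere*, J. Differential Geom. 99 (2015); arXiv:1204.5007.

[Br] S. Brendle, *Embedded minimal tori in $S^3$ and the Lawson conjecture*, Acta Math. 211 (2013); and *Alexandrov immersed minimal tori in $S^3$*, Math. Res. Lett. 20 (2013).

[Bu] P. Buser, *Geometry and Spectra of Compact Riemann Surfaces*, Birkhäuser, 1992.

[Fr] T. Frankel, *On the fundamental group of a compact minimal submanifold*, Ann. of Math. 83 (1966).

[GKKRS] K. Große-Brauckmann, N. Korevaar, R. Kusner, J. Ratzkin and J. Sullivan, *Coplanar $k$-unduloids are nondegenerate*, Int. Math. Res. Not. (2009); arXiv:0712.1865.

[GKS] K. Große-Brauckmann, R. Kusner and J. Sullivan, *Coplanar constant mean curvature surfaces*, Comm. Anal. Geom. 15 (2007); arXiv:math/0509210.

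[KK] N. Korevaar and R. Kusner, *The global structure of constant mean curvature surfaces*, Invent. Math. 114 (1993).

[KKS] N. Korevaar, R. Kusner and B. Solomon, *The structure of complete embedded surfaces with constant mean curvature*, J. Differential Geom. 30 (1989).

[Ku] R. Kusner, *Conformal structures and necksizes of embedded constant mean curvature surfaces*, Clay Math. Proc. 2 (2005); arXiv:math/0207160.

[MPP] R. Mazzeo, F. Pacard and D. Pollack, *The conformal theory of Alexandrov embedded constant mean curvature surfaces in $\mathbb R^3$*, Clay Math. Proc. 2 (2005); arXiv:math/0110099.

[MT] W. Meeks and G. Tinaglia, *The geometry of constant mean curvature surfaces in $\mathbb R^3$*, arXiv:1609.08032.

[Sa] Y. Sakurai, *Rigidity of manifolds with boundary under a lower Ricci curvature bound*, Osaka J. Math. 54 (2017); arXiv:1404.3845.
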